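\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\F}{\mathscr F}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\La}{\Lambda}

\begin{document}
\title[Convolution Operators on Real Analytic Functions]{Surjectivity of Convolution Operators\\ on Real Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether H\"ormander's Phragm\'en--Lindel\"of criterion for global real analytic solvability extends to convolution equations on $\R^n$. The condition is necessary for every compactly supported distribution kernel, and it is sufficient for kernels of finite multiplicity, which include all differential-difference operators. It is not sufficient in general, in any dimension $n\geqslant2$.
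\end{abstract}
\maketitle

\section*{Introduction}
This paper concerns the equation $\mu*v=g$ in the space $\A(\R^n)$ of real analytic functions, where $\mu\ne0$ is a distribution with compact support. We ask whether solvability for all $g$ is governed by a Phragm\'en--Lindel\"of principle on the zero set of the Fourier transform $F=\widehat\mu$, as it is for differential operators. Let us first recall the background.

Ehrenpreis \cite{E} characterized the surjective convolution operators on $C^\infty(\R^n)$ in 1960 by a lower bound for $F$. For real analytic functions the position of the zeros matters as well. De Giorgi and Cattabriga \cite{DC} proved that every non-zero differential operator with constant coefficients is surjective on $\A(\R^2)$, and Piccinini \cite{P} showed that this fails on $\R^3$. In 1973 H\"ormander \cite{H1} found the exact condition, an estimate for plurisubharmonic functions on the complex characteristic cone. Arbitrary open sets were later treated by Langenbruch \cite{L2} by means of elementary solutions.

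For convolution operators in one variable, the problem was solved by Napalkov and Rudakov \cite{NR} and by Langenbruch \cite{L1}. For a distribution kernel their condition says that the zeros of $F$ in some conic neighborhood of the real axis satisfy $\Im\zeta=o(|\zeta|)$. This is the Phragm\'en--Lindel\"of condition for a discrete set. In several variables there are results for holomorphic functions on convex domains (Krivosheev \cite{K}) and for operators of infinite order on convex sets (Melikhov and Momm \cite{MM}). To our knowledge, however, neither half of H\"ormander's theorem was known for convolution operators when $n\geqslant2$.

Each half meets a difficulty. To prove necessity, one must pass from plurisubharmonic functions on the zero set to entire functions. This was done for algebraic varieties by Meise, Taylor and Vogt \cite{MTV}, but here nothing is known about the singularities. To prove sufficiency, one must control an entire function modulo $F$ by its values at the zeros, although many sheets may be exponentially close to each other.

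We obtain the following answer, in terms of the condition (PL) of Definition \ref{def:PL}.
\begin{enumerate}[(1)]
\item If $\mu*$ is surjective on $\A(\R^n)$, then the zero set of $F$ satisfies (PL) (Theorem \ref{thm:nec}).
\item The converse holds if $F$ has finite multiplicity (Theorem \ref{thm:suf}). This characterizes the surjective differential-difference operators with constant coefficients in every dimension. In the plane all non-zero ones are surjective.
\item For every $n\geqslant2$ the converse fails for some $\mu\in C_0^\infty(\R^n)$ (Theorem \ref{thm:counter}).
\end{enumerate}
We do not give another geometric criterion that covers all kernels of unbounded multiplicity.

The main idea is to regard an exponentially small term added to $F$ as a redundant parameter. The estimates behind solvability do not see this parameter, so surjectivity forces the Phragm\'en--Lindel\"of estimate on all the perturbed zero sets at once. Plurisubharmonic functions do see it. We construct two curves whose equations differ by an exponentially small constant, one with a fixed Phragm\'en--Lindel\"of constant and the other with an arbitrarily large one.

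The paper is arranged as follows. Section \ref{sec:PL} introduces the condition. In Section \ref{sec:res} we turn plurisubharmonic functions into residues by the Ohsawa--Takegoshi theorem, and Section \ref{sec:nec} derives the necessity. Section \ref{sec:suf} treats finite multiplicity. The two curves are constructed in Section \ref{sec:curves} and the counterexample in Section \ref{sec:counter}. Appendix \ref{app} contains two lemmas of a standard nature.

\section{The Phragm\'en--Lindel\"of Condition}\label{sec:PL}
For $\zeta\in\C^n$ we always write $\eta:=\Im\zeta$. We denote by $B(\zeta,t)$ the open Euclidean ball in $\C^n$ and by $K_k$ the closed ball of radius $k$ about $0$ in $\R^n$. The zero set of an entire function $H$ is $V(H)$. We set $F(\zeta):=\mu(e^{-i\langle\cdot,\zeta\rangle})$ and fix an integer $a\geqslant1$ with $\operatorname{supp}\mu\subset K_a$. Thus $|F(\zeta)|\leqslant C(1+|\zeta|)^Ne^{a|\eta|}$.

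For $k\geqslant0$ and $\delta>0$, let $\F_{k,\delta}$ be the Banach space of entire functions with finite norm
\[
\|f\|_{k,\delta}:=\sup|f(\zeta)|\,e^{-k|\eta|-\delta|\zeta|}.
\]
Set $\F_k:=\bigcap_\delta\F_{k,\delta}$ and $U_{k,\delta}:=\{x\in\C^n;\,\operatorname{dist}(x,K_k)<\delta\}$. By the Ehrenpreis--Martineau theorem \cite[Theorem 4.5.3]{H2}, each $f\in\F_{k,\delta}$ defines a unique continuous functional $\langle f,\cdot\rangle$ on $\mathscr O(U_{k,\delta'})$, $\delta'>\delta$, with $\langle f,e^{i\langle\cdot,\zeta\rangle}\rangle=f(\zeta)$. It satisfies
\begin{equation}\label{eq:pair}
|\langle f,h\rangle|\leqslant C\|f\|_{k,\delta}\sup_{U_{k,\delta'}}|h|.
\end{equation}
By the density of exponential sums, $\langle Ff,h\rangle=\langle f,\mu*h\rangle$ for $h\in\mathscr O(U_{k+a,\delta'})$.

We also use H\"ormander's estimate \cite[Theorem 4.4.2]{H2}: if $\psi$ is plurisubharmonic on $\C^n$ and $\alpha$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial v=\alpha$ has a solution with
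\begin{equation}\label{eq:dbar}
\int|v|^2e^{-\psi}(1+|\zeta|^2)^{-2}\leqslant\int|\alpha|^2e^{-\psi},
\end{equation}
provided that the right-hand side is finite.

\begin{defn}\label{def:PL}
Let $V\subset\C^n$ be an analytic hypersurface, $\xi\in\R^n$ and $t,\rho>0$.

(1) We denote by $\mathscr P(V;\xi,t,\rho)$ the set of plurisubharmonic functions $u$ on $V_\reg\cap B(\xi,t)$ such that $u\leqslant t$ everywhere and $u\leqslant0$ where $|\eta|<\rho$.

(2) We say that $V$ satisfies $\PL(A;\xi,t,\rho)$ if every such $u$ satisfies $u(\zeta)\leqslant A|\eta|$ whenever $\Re\zeta=\xi$.

(3) We say that $V$ satisfies (PL) if there is $A>0$ such that, for each $\varepsilon\in(0,1)$, the condition $\PL(A;\xi,|\xi|,\varepsilon|\xi|)$ holds for all sufficiently large $|\xi|$.
\end{defn}

This is the local form of H\"ormander's condition, written for a variety that need not be a cone. For polynomials the two are equivalent, since both characterize surjectivity.

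Condition (2) is invariant under real translations and dilations. Plurisubharmonic functions that are bounded above extend across nowhere dense analytic sets, so (2) also passes to locally finite unions. For the same reason we may ignore the singular points of a curve when we apply the maximum principle on a bounded part of it.

\begin{lem}\label{lem:sharp}
For $u\in\mathscr P(V;\xi,t,\rho)$ there is a plurisubharmonic function $u^\sharp$ on $V_\reg$ such that
\begin{equation}\label{eq:sharp}
|\eta|\leqslant u^\sharp\leqslant|\eta|+(t-|\zeta-\xi|)^+,
\end{equation}
$u^\sharp=|\eta|$ where $|\eta|<\rho$, and $u\leqslant2u^\sharp$ where $\Re\zeta=\xi$. In particular $u^\sharp\leqslant t$ in $B(\xi,t)$.
\end{lem}
\begin{proof}
The function $q:=\Re\langle\zeta-\xi,\zeta-\xi\rangle=|\zeta-\xi|^2-2|\eta|^2$ is pluriharmonic. Set $u^\sharp:=\max\{|\eta|,(u-q/t)/2\}$ in the ball and $u^\sharp:=|\eta|$ outside. The second entry is at most $(t^2-|\zeta-\xi|^2)/(2t)+|\eta|^2/t$. This gives \eqref{eq:sharp} and justifies the gluing. The other assertions follow from $q\geqslant-|\eta|^2$, with equality if $\Re\zeta=\xi$.
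\end{proof}

\begin{lem}\label{lem:sector}
Let $n=2$, and let $T\subset\R^2$ be the union of three half-lines from $0$ at mutual angles $2\pi/3$. Suppose that no point of $V\cap\overline{B(\xi,t)}$ has $\eta\in T$ and $|\eta|\geqslant\rho/2$. Then $V$ satisfies $\PL(4;\xi,t,\rho)$.
\end{lem}
\begin{proof}
On each of the three sectors there is a linear function with $|\eta|\leqslant\lambda(\eta)\leqslant2|\eta|$. Together they define a harmonic function on $V\cap B(\xi,t)\cap\{|\eta|>\rho/2\}$. It dominates $u^\sharp$ on the boundary, hence inside.
\end{proof}

\section{Meromorphic Functions with Prescribed Residues}\label{sec:res}
Let $H$ be an entire function with
\begin{equation}\label{eq:H}
|H(\zeta)|\leqslant C_0(1+|\zeta|)^{N_0}e^{a|\eta|},\qquad\sup_{B(0,1)}|H|\geqslant1/C_0,
\end{equation}
and set $V:=V(H)$. By Jensen's formula, the area of $V\cap B(0,r)$ is at most $C(1+r)^{2n-1}$.

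Let $\zeta_0\in V_\reg$. By Sard's theorem, almost every complex line $\ell$ through $\zeta_0$ meets $V$ only at regular points and transversally. Fix such a line, and take unitary coordinates $\zeta=\zeta_0+(z,w)$, $z\in\C^{n-1}$, with $\ell=\{z=0\}$.

\begin{prop}\label{prop:res}
Let $u\geqslant0$ be plurisubharmonic on $V_\reg$. To every Lipschitz plurisubharmonic function $\varphi$ on $\C^n$ with $\varphi\geqslant u$ on $V_\reg$, we can assign a meromorphic function $Q_\varphi$ with the following properties:
\begin{enumerate}[\rm(1)]
\item $HQ_\varphi$ and all differences $Q_\varphi-Q_{\varphi'}$ are entire.
\item $Q_\varphi|_\ell-e^{u(\zeta_0)}/w$ is entire on $\ell$.
\item $\int_{B(\zeta,1)}|Q_\varphi|\leqslant C(1+|\zeta_0|+|\zeta|)^Ne^{\varphi(\zeta)}$ for all $\zeta$.
\end{enumerate}
Here $C$ and $N$ depend only on $n,a,C_0,N_0$ and the Lipschitz constant of $\varphi$.
\end{prop}
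\begin{proof}
We recall the Ohsawa--Takegoshi theorem \cite{OT}. Let $X$ be a Stein manifold, $\psi$ a plurisubharmonic function on $X$, and $s$ a holomorphic function with $ds\ne0$ on $s^{-1}(0)$. For every holomorphic form $\omega$ of top degree on $s^{-1}(0)$ with $\int e^{-\psi}|\omega\wedge\bar\omega|<\infty$, there is a holomorphic form $\Omega$ on $X$, equal to $\omega\wedge ds$ along $s^{-1}(0)$, such that
\[
\int_Xe^{-\psi}(1+|s|^2)^{-2}|\Omega\wedge\bar\Omega|\leqslant C\int_{s^{-1}(0)}e^{-\psi}|\omega\wedge\bar\omega|.
\]
The constant is absolute.

Let $h$ be a reduced defining function of $V$, and set $X:=\{h=0,\ \partial_wh\ne0\}$. This is a Stein manifold with local coordinates $z$, and $X\cap\ell=V\cap\ell$. We start with the function on $X\cap\ell$ that equals $e^{u(\zeta_0)}$ at $\zeta_0$ and $0$ elsewhere. Applying the theorem $n-1$ times, we extend it to $g\in\mathscr O(X)$ with
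\begin{equation}\label{eq:OT}
\int_X|g|^2e^{-2u}\prod_j(1+|z_j|^2)^{-2}\,|dz\wedge d\bar z|\leqslant C.
\end{equation}
Define a $(0,1)$-current by
\[
\alpha(dz\wedge dw\wedge\beta):=c\int_Xg\,dz\wedge\beta
\]
for test forms $\beta$ of type $(0,n-1)$. The constant $c$ is chosen so that $\alpha=\bar\partial\bigl(g/(w-w(z))\bigr)$ near any point at which $X$ is the graph $w=w(z)$.

By the Schwarz inequality, \eqref{eq:OT} and the area bound, the coefficients $\alpha_j$ are measures whose mass on $B(\zeta,1)$ satisfies the bound in (3). Clearly $H\alpha=0$. The form $g\,dz$ is locally square integrable, so it extends holomorphically to a resolution of $V$; we take it to be zero on components that do not meet $X$. Stokes' formula then gives $\bar\partial\alpha=0$.

Multiply the fundamental solution of the Laplacian by a cut-off function to get a compactly supported $\Gamma$ with $\nabla\Gamma\in L^1$ and $\Delta\Gamma=\delta_0-\chi$, $\chi\in C_0^\infty$. Since $\alpha$ is closed, $Q':=4\sum_j\partial_j\Gamma*\alpha_j$ satisfies $\bar\partial Q'=\alpha-\chi*\alpha$, and it satisfies (3). Solve $\bar\partial Q''=\chi*\alpha$ by \eqref{eq:dbar}, with $\psi=2\varphi+N\log(1+|\zeta|^2)$ and $N$ large. Then $Q_\varphi:=Q'+Q''$ satisfies (3) and $\bar\partial Q_\varphi=\alpha$. As $\alpha$ does not depend on $\varphi$, this equation gives (1) and (2).
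\end{proof}

\section{Necessity and Exponentially Small Perturbations}\label{sec:nec}
\begin{thm}\label{thm:nec}
Assume that $\mu*$ is surjective on $\A(\R^n)$. Then there is $A>0$ with the following property. For every $\varepsilon\in(0,1)$ there are $D,t_0\geqslant1$ such that, if $\xi\in\R^n$, $t:=|\xi|\geqslant t_0$, and $H$ is an entire function with
\begin{equation}\label{eq:close}
|H(\zeta)-F(\zeta)|\leqslant e^{a|\eta|-Dt}\qquad(\zeta\in\C^n),
\end{equation}
then $V(H)$ satisfies $\PL(A;\xi,t,\varepsilon t)$. In particular, $V(F)$ satisfies \textup{(PL)}.
\end{thm}
\begin{proof}
Take $b$ from Lemma \ref{lem:min} and $\delta,k$ from Lemma \ref{lem:dec}, and set $\gamma:=\min\{1,\delta/8\}$. These numbers depend only on $\mu$. Given $\varepsilon$, fix an integer $l>\max\{k,a+1/\varepsilon\}$ and take the corresponding $\varepsilon'$ from Lemma \ref{lem:dec}. For large $t_0$, \eqref{eq:H} holds uniformly in $H$. The constants $C,N$ below may depend on $\varepsilon$, but not on $\xi,H,u$ or $D$.

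Let $u\in\mathscr P(V(H);\xi,t,\varepsilon t)$, and let $\zeta_0$ be a regular point with $\Re\zeta_0=\xi$. We may assume that $r:=|\Im\zeta_0|$ satisfies $\varepsilon t\leqslant r<t$. By Lemma \ref{lem:min} we can choose the line $\ell$ of Section \ref{sec:res} so that it contains a circle $S$ about $\zeta_0$, of radius at most $2r$, on which $|F|\geqslant e^{-br}$.

\smallskip\noindent\textbf{Step 1.}
By Lemma \ref{lem:sharp}, both of the plurisubharmonic functions
\[
\varphi_1:=\gamma\bigl(|\eta|+2t\log(1+|\zeta|/t)\bigr),\qquad\varphi_2:=\gamma|\eta|/\varepsilon
\]
dominate $\gamma u^\sharp$. For the first we use $(t-|\zeta-\xi|)^+\leqslant\min\{|\zeta|,t\}$. Let $Q_1,Q_2$ be given by Proposition \ref{prop:res} for $\gamma u^\sharp$. Set $f_j:=HQ_j$ and $G:=Q_1-Q_2$, so that
\begin{equation}\label{eq:split}
f_1=f_2+(H-F)G+FG.
\end{equation}
The mean value inequality gives $f_1\in\F_{a+1}$, $G\in\F_{l-a}$ and
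\[
\|f_1\|_{a+1,\delta/2}+\|f_2\|_{l,\varepsilon'/2}+\|(H-F)G\|_{l,\varepsilon'/2}\leqslant Ct^N.
\]
For the last term we have taken $D$ so large that $2\log(1+s)\leqslant\varepsilon's/4+D$ for all $s\geqslant0$.

\smallskip\noindent\textbf{Step 2.}
The entire function
\[
h(x):=\frac1{2\pi i}\int_S\frac{e^{i\langle x,\zeta\rangle}}{F(\zeta)}\,dw
\]
satisfies $\mu*h=0$. On $S$ we have $|\eta|\leqslant3r$ and $|\zeta|\leqslant4t$, so $|h|\leqslant2te^{(b+3k+4)r}$ on $U_{k,\varepsilon}$. Write $h=h_1+h_2$ as in Lemma \ref{lem:dec}. Since $\langle FG,h_2\rangle=\langle G,\mu*h_2\rangle=0$, \eqref{eq:split} gives
\[
\langle f_1,h\rangle=\langle f_1,h_1\rangle+\langle f_2+(H-F)G,h_2\rangle.
\]
Hence $|\langle f_1,h\rangle|\leqslant Ct^{N+1}e^{(b+3k+4)r}$ by \eqref{eq:pair}.

On the other hand, Proposition \ref{prop:res} (2) gives
\[
\langle f_1,h\rangle=\frac1{2\pi i}\int_S\frac{f_1}F\,dw=e^{\gamma u^\sharp(\zeta_0)}+\frac1{2\pi i}\int_S\frac{(H-F)f_1}{FH}\,dw.
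\]
On $S$ we have $|f_1|\leqslant e^{Ct}$, $|F|\geqslant e^{-bt}$ and $|H-F|\leqslant e^{(3a-D)t}$. Thus the last integral has modulus at most $1$ if $D$ is large. Since $r\geqslant\varepsilon t$, we obtain $\gamma u^\sharp(\zeta_0)\leqslant(b+3k+5)r$ for large $t$. So we may take $A:=2(b+3k+5)/\gamma$.
\end{proof}

\section{Operators of Finite Multiplicity}\label{sec:suf}
In this section we set $p(\zeta):=|\eta|+\log(2+|\zeta|)$.

\begin{defn}
We say that $F$ has \emph{finite multiplicity} if there are unitary coordinates $\zeta=(z,w)\in\C^{n-1}\times\C$, an integer $m\geqslant1$ and $C>0$ such that
\[
\max_{0\leqslant j\leqslant m}|\partial_w^jF(\zeta)|\geqslant e^{-Cp(\zeta)}\qquad(\zeta\in\C^n).
\]
\end{defn}

We assume this condition until the end of the proof of Theorem \ref{thm:suf}. The next two lemmas follow the interpolation method of Berenstein and Taylor \cite{BT}.

\begin{lem}\label{lem:box}
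For each $C_1\geqslant1$ there is $C_2$ with the following property. For every $\zeta_0=(z_0,w_0)$, with $p=p(\zeta_0)$, there is $r\in[e^{-C_2p},e^{-C_1p}]$ such that, if $|z-z_0|\leqslant e^{-C_2p}$, then $F(z,\cdot)$ has at most $m$ zeros in $|w-w_0|<r$, and $|F|\geqslant e^{-C_2p}$ on $|w-w_0|=r$.
\end{lem}
\begin{proof}
Write $F(z_0,w)=\sum c_j(w-w_0)^j$. Then $|c_j|\leqslant e^{Cp}$ for all $j$ and $\max_{j\leqslant m}|c_j|\geqslant e^{-Cp}$. For $r\leqslant r_0:=e^{-C'p}$ with $C'$ large, we have $\sum_{j>m}|c_j|r^j\leqslant\frac14\max_{j\leqslant m}|c_j|r^j$.

Two non-zero terms $|c_j|r^j$ are within a factor $4m$ of each other only if $\log r$ lies in an interval of length at most $2\log4m$. So for some $r\leqslant r_0$, with $r_0/r$ bounded in terms of $m$, one term with $j\leqslant m$ is at least twice the sum of all the others. Rouch\'e's theorem gives the assertion for $z=z_0$. It persists for nearby $z$ because $|\nabla F|\leqslant e^{Cp}$.
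\end{proof}

By the maximum principle, it follows that
\begin{equation}\label{eq:div}
|f(\zeta_0)|\leqslant e^{C_2p}\sup\{|Ff(\zeta)|;\,|\zeta-\zeta_0|\leqslant e^{-C_1p}\}
\end{equation}
whenever $f$ is holomorphic near this ball. For entire $f$ we set
\[
q_{k,\delta}(f):=\inf\{\|f+Fg\|_{k,\delta};\,g\in\mathscr O(\C^n)\}\in[0,\infty].
\]
A \emph{cluster of order $j$ at $(z,w_0)$} is a tuple $c=(z;w_0,\dots,w_j)$ such that $\prod_i(w-w_i)$ divides $F(z,\cdot)$ and $\{w_0,\dots,w_j\}$ has diameter at most $1$. We write $f[c]$ for the divided difference of $f(z,\cdot)$ at these nodes. It depends only on $f$ modulo $F$.

\begin{lem}\label{lem:int}
Suppose that $|f[c]|\leqslant e^{k|\eta|+\varepsilon|\zeta|}$ for all $\zeta\in V(F)$ and all clusters $c$ of order at most $m$ at $\zeta$. Then $q_{k+C,2\varepsilon}(f)\leqslant C_{k,\varepsilon}$, where $C$ depends only on $F$.
\end{lem}
\begin{proof}
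On each box of Lemma \ref{lem:box}, with $C_1=1$, take the Weierstrass remainder of $f$ modulo $F$. By Newton's interpolation formula it is $O(e^{k|\eta|+\varepsilon|\zeta|})$.

Cover $\C^n$, with bounded overlap, by balls of radius $e^{-Cp}$ whose triples lie in such boxes. Let $g_\nu$ be the remainders, and let $\chi_\nu$ be a subordinate partition of unity with $|\nabla\chi_\nu|\leqslant e^{C'p}$. On the ball with index $\kappa$,
\[
\alpha:=\bar\partial\,\frac{\sum\chi_\nu g_\nu-f}F=\sum_\nu\frac{g_\nu-g_\kappa}F\,\bar\partial\chi_\nu.
\]
By \eqref{eq:div} with a large $C_1$, this is $O(e^{k|\eta|+\varepsilon|\zeta|+C''p})$. Solve $\bar\partial v=\alpha$ by \eqref{eq:dbar}. Then $\sum\chi_\nu g_\nu-Fv$ is entire and congruent to $f$, and the mean value inequality gives the bound.
\end{proof}

\begin{prop}\label{prop:P}
Assume that $V(F)$ satisfies \textup{(PL)}. For every $s>0$ there is $k$ such that, for all $l,\varepsilon>0$, there are $\varepsilon',C>0$ with
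\begin{equation}\label{eq:P}
q_{k,\varepsilon}\leqslant C(q_{0,s}+q_{l,\varepsilon'}).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:int}, it suffices to prove the following for each $j\geqslant0$. There is $A_j$ such that, for all $l,\varepsilon$, there are $\varepsilon',C$ for which $q_{0,s}(f)+q_{l,\varepsilon'}(f)\leqslant1$ implies
\begin{equation}\label{eq:ind}
\log|f[c]|\leqslant A_j|\eta|+\varepsilon|\zeta|+C
\end{equation}
for all clusters $c$ of order $j$ at $\zeta$. Cauchy's formula, applied to two representatives of $f$, gives
\begin{equation}\label{eq:apr}
\log|f[c]|\leqslant\min\{s|\zeta|,\ l|\eta|+\varepsilon'|\zeta|\}+C.
\end{equation}

We use induction on $j$, setting $A_{-1}:=0$. If $c$ has diameter at least $1/2$, then $f[c]$ is a difference of two divided differences of order $j-1$, divided by a number of modulus at least $1/2$. So for a suitable $\varepsilon'\leqslant\varepsilon/8$, such clusters satisfy
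\[
\log|f[c]|<\psi(\zeta):=A_{j-1}|\eta|+\varepsilon|\zeta|/8+C.
\]
For $\zeta\in V(F)$, let $u(\zeta)$ be the maximum of $\psi(\zeta)$ and the numbers $\log|f[c]|$, over all clusters of order $j$ at $\zeta$. Clusters of diameter close to $1$ do not contribute. Hence $u$ is continuous, by the continuity of the zeros of $F(z,\cdot)$. Locally, outside a nowhere dense analytic set, these zeros are holomorphic in $z$ and have constant multiplicities. There $u$ is a maximum of finitely many plurisubharmonic functions. Thus $u$ is plurisubharmonic on $V(F)_\reg$.

Assume $\varepsilon<1$, and set $L:=2(s+A_{j-1})+2$. Choose $\varepsilon_1\in(0,1)$ with $(l+A_{j-1})\varepsilon_1\leqslant\varepsilon/8$. For large $t=|\xi|$, \eqref{eq:apr} shows that
\[
(u-\varepsilon t/2)/L\in\mathscr P(V(F);\xi,t,\varepsilon_1t).
\]
By (PL) we get $u\leqslant LA|\eta|+\varepsilon|\zeta|$ at regular points where $|\Re\zeta|$ is large and $|\eta|<|\Re\zeta|$. At the remaining points, \eqref{eq:apr} gives $u\leqslant L|\eta|+C$. By continuity, \eqref{eq:ind} holds with $A_j:=L(A+1)$.
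\end{proof}

\begin{thm}\label{thm:suf}
Let $F$ have finite multiplicity. Then $\mu*$ is surjective on $\A(\R^n)$ if and only if $V(F)$ satisfies \textup{(PL)}.
\end{thm}
\begin{proof}
By Theorem \ref{thm:nec}, only the sufficiency remains. We use a Mittag-Leffler argument, as in \cite{H1}, \cite{W}.

\smallskip\noindent\textbf{Step 1.}
For all $j,l,\varepsilon',\theta>0$ there is $C$ with $q_{0,j+1}\leqslant\theta q_{0,j}+Cq_{l,\varepsilon'}$. Otherwise there would be a bounded sequence $f_\nu$ in $\F_{0,j}$ with $q_{0,j+1}(f_\nu)=1$ and $q_{l,\varepsilon'}(f_\nu)\to0$. By Montel's theorem a subsequence converges in $\F_{0,j+1}$. Its limit lies in the closed ideal $F\mathscr O(\C^n)$, which contradicts $q_{0,j+1}(f_\nu)=1$.

Together with \eqref{eq:P}, this gives an increasing sequence $k_j\geqslant j$ such that, for all $\varepsilon,\theta>0$ and suitable $\varepsilon',C$,
\begin{equation}\label{eq:ML}
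q_{k_j,\varepsilon}\leqslant\theta q_{0,j}+Cq_{k_{j+1},\varepsilon'}.
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Let $g\in\A(\R^n)$. A \emph{solution of level $k$} is a bounded functional $L$ on some $\F_{k,\varepsilon}$ such that $L(Ff)=\langle f,g\rangle$ whenever $f$ is entire and $Ff\in\F_{k,\varepsilon}$. By \eqref{eq:div}, $\|f\|_{k+C,2\varepsilon}\leqslant C'\|Ff\|_{k,\varepsilon}$, and $g$ is holomorphic and bounded on $U_{k+C,3\varepsilon}$ for small $\varepsilon$. So solutions of every level exist, by \eqref{eq:pair} and the Hahn--Banach theorem.

Let $L_j$ be a solution of level $k_j$ and $L'$ one of level $k_{j+1}$. Their difference vanishes on multiples of $F$, so it is bounded by a multiple of some $q_{k_j,\varepsilon}$. By \eqref{eq:ML} and the Hahn--Banach theorem, $L'-L_j=D_1+D_2$ on $\F_{j-1}$, where $|D_1|\leqslant2^{-j}q_{0,j}$ and $|D_2|\leqslant Cq_{k_{j+1},\varepsilon'}$. Then $L_{j+1}:=L'-D_2$ is a solution of level $k_{j+1}$, and
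\[
|L_{j+1}f-L_jf|\leqslant2^{-j}\|f\|_{k,1}\qquad(f\in\F_k,\ k\leqslant j-1).
\]
Hence $L:=\lim L_j$ exists on $\bigcup_k\F_k$. On each $\F_k$ it is the restriction of a bounded functional on some $\F_{k,\varepsilon}$.

The map $x\mapsto e_x:=e^{i\langle x,\cdot\rangle}$ is holomorphic from $U_{k,\varepsilon}$ to $\F_{k,\varepsilon}$. Therefore $v(x):=L(e_x)$ is real analytic, and $\mu*v(x)=L(Fe_x)=\langle e_x,g\rangle=g(x)$.
\end{proof}

\begin{cor}
Let $\mu\ne0$ have finite support. Then the differential-difference operator $\mu*$ is surjective on $\A(\R^n)$ if and only if $V(F)$ satisfies \textup{(PL)}. If $n=2$, it is always surjective.
\end{cor}
\begin{proof}
Write $F=\sum_{j=0}^rP_j(\zeta)e^{-i\langle x_j,\zeta\rangle}$ with distinct points $x_j$ and non-zero polynomials $P_j$. Take the $w$-axis along a real unit vector $e$ that is non-characteristic for $P_0$ and makes the numbers $b_j:=\langle x_j,e\rangle$ distinct. The operator
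\[
(\partial_w+ib_0)^{\deg P_0}\prod_{j\geqslant1}(\partial_w+ib_j)^{1+\deg P_j}
\]
maps $F$ to a non-zero multiple of $e^{-i\langle x_0,\zeta\rangle}$. So $F$ has finite multiplicity.

Let $n=2$. The principal parts of the $P_j$ vanish on finitely many complex lines through $0$. Choose $c\in(0,1/2)$ so that the non-real ones miss $B(\xi,2c|\xi|)$ for every real $\xi\ne0$. Choose $T$ as in Lemma \ref{lem:sector}, meeting the real ones and the lines $\langle x_i-x_j,\eta\rangle=0$, $i\ne j$, only at $0$.

Suppose that $t=|\xi|$ is large, $|\zeta-\xi|\leqslant ct$, $\eta\in T$ and $|\eta|\geqslant\varepsilon t/2$. Then all $|P_j(\zeta)|$ are bounded below, and one exponential exceeds the others by a factor $e^{c_\varepsilon t}$. Hence $F(\zeta)\ne0$, and $\PL(4;\xi,ct,\varepsilon t)$ holds. Applying this to $cu$, we obtain $\PL(4/c;\xi,t,\varepsilon t)$.
\end{proof}

\section{Two Exponentially Close Curves}\label{sec:curves}
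Let $n=2$. Fix an integer $J\geqslant7$ with $J\equiv1\pmod3$ and a number $R\geqslant1$. Throughout this section, $\La$ is an integer that is sufficiently large in terms of $J$ and $R$. Constants implied by $O(\cdot)$ may depend on $J$ and $R$, but constants denoted by $C$ or $A_0$ are absolute.

We define powers of $\La$ by
\[
M=N_{J+1}:=\frac\sigma{\La^{J+2}},\quad N_j:=\frac{N_{j+1}^2}{\La^3\sigma},\quad k_j:=\frac{\La\sigma}{N_{j+1}},\quad m_j:=\La^{J-j}\quad(1\leqslant j\leqslant J).
\]
The ratios $N_j/\sigma$ do not depend on $\sigma$, and we choose $\sigma$ so that $N_1=\La^3$. All these numbers are then positive integers, with exponents depending only on $J$. With $N_0:=1$ we have
\begin{equation}\label{eq:sizes}
N_{j-1}\leqslant\La^{-3}N_j,\qquad k_jN_j=\La^{-2}N_{j+1},\qquad k_jN_{j+1}=\La\sigma.
\end{equation}
Consider the linear forms
\[
\lambda_1(\zeta):=\zeta_1+\zeta_2,\qquad\lambda_2(\zeta):=-\zeta_1+2\zeta_2,\qquad\lambda_3(\zeta):=-3\zeta_2,
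\]
and set $\lambda_{j+3}:=\lambda_j$. For a function $f$ we write $[f]:=-\log|f|$. For $1\leqslant j\leqslant J$ set
\[
E_j:=e^{-N_j(1+i\lambda_j(\zeta))},\qquad d_j:=1-\lambda_j(\eta),
\]
and set $E_{J+1}:=e^{iM\zeta_1}$, $d_{J+1}:=\eta_1$. Thus $[E_j]=N_jd_j$, and any three consecutive functions among $d_1,\dots,d_J$ have sum $3$.

Starting with $Y_{-1}=Y_0=W_{-1}=W_0=1$, we define
\begin{equation}\label{eq:rec}
Y_j:=Y_{j-1}+W_{j-2}E_j,\qquad W_j:=Y_j^{k_j},\qquad Z_j:=Y_j+W_{j-1}E_{J+1}
\end{equation}
for $1\leqslant j\leqslant J$. The first formula also holds for $j=J+1$ if we set $Y_{J+1}:=Z_J$. Finally, let
\[
G:=\prod_{j=1}^JZ_j^{m_j}-e^{-\sigma}.
\]
We shall compare $V(G)$ with $V(Z_J)\subset V(G+e^{-\sigma})$.

The following picture, in the language of amoebas (cf.\ \cite{Mi}), explains the construction but is not used in the proofs. The imaginary part of a Brownian path on $V(Z_J)$ can run along about $J$ successive sides of the triangle $\{d_1,d_2,d_3\geqslant0\}$ before it reaches the origin. The curve $V(Z_j)$ stays exponentially close to $V(Z_J)$ along the first $j-1$ sides and then leaves for the origin. On $V(G)$ these sheets are mixed with the weights $m_j$, so a path takes the earliest exit with high probability.

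\begin{lem}\label{lem:loc}
\textup{(1)} If $|d_1|,|d_2|,|d_3|\geqslant(1+|\eta|)/\La^2$, then $|Y_j|\geqslant2^{-j}$ for $0\leqslant j\leqslant J$. If also $|\eta_1|\geqslant(1+|\eta|)/\La^2$, then $G\ne0$.

\textup{(2)} If $|\eta|\leqslant1/6$, then $|Y_j|\geqslant1/2$ for $j\leqslant J$. If also $G=0$, then $|\eta_1|\leqslant e^{-\La}$.
\end{lem}
\begin{proof}
By induction and \eqref{eq:sizes}, we have $\log|Y_j|\leqslant O(N_j(1+|\eta|))$ and $\log|Z_j|\leqslant O(M(1+|\eta|))$ on $\C^2$.

(1) Assume the lower bound for indices less than $j$. Then $[Y_{j-1}]$ and $[W_{j-2}]$ are $O(N_{j-1}(1+|\eta|))$, while $|[E_j]|\geqslant\La N_{j-1}(1+|\eta|)$. So one of the two terms of $Y_j$ has at least twice the modulus of the other, and $|Y_j|\geqslant|Y_{j-1}|/2$. Under the additional hypothesis we get $|Z_j|\geqslant2^{-j-1}$ in the same way. Hence $\prod|Z_j|^{m_j}>e^{-\sigma}$.

(2) Here $|E_j|\leqslant e^{-\La^3/2}$ for $j\leqslant J$, so $Y_j$ and $W_j$ are $1+O(e^{-\La^2})$. If $G=0$, then some $|Z_j|\leqslant e^{-\La^2}$. Hence $|E_{J+1}|=1+O(e^{-\La^2})$.
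\end{proof}

We now work in the region $|\eta|\leqslant R$. At a given point we call $Y_j$
\begin{align*}
&\text{\emph{small} if }[Y_j]\geqslant\La N_j&&(1\leqslant j\leqslant J+1),\\
&\text{\emph{deep} if }[Y_j]\geqslant\La^{-1/2}N_{j+1}&&(1\leqslant j\leqslant J).
\end{align*}
The functions $Y_{-1}$ and $Y_0$ are neither. A deep $Y_j$ is small, with strict inequality. By \eqref{eq:sizes}, for $j\leqslant J$,
\begin{equation}\label{eq:W}
\begin{aligned}
|[W_j]|&\leqslant N_{j+1}/\La&&\text{if $Y_j$ is not small},\\
[W_j]&\geqslant\La^{1/2}\sigma&&\text{if $Y_j$ is deep}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:rules}
Let $1\leqslant j\leqslant J+1$, and suppose that $Y_j$ is small.
\begin{enumerate}[\rm(1)]
\item If $d_j\geqslant1/4$ or $Y_{j-2}$ is deep, then $[Y_{j-1}]\geqslant N_j/5$. In particular $Y_{j-1}$ is deep.
\item If $Y_{j-2}$ is not small, then $|[Y_{j-1}]/N_j-d_j|\leqslant1/\La$.
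\item If $Y_{j-1}$ and $Y_{j-2}$ are small and $Y_{j-2}$ is not deep, then $d_j\geqslant1$.
\item If $j\leqslant J$, $Y_{j-1}$ is deep and $[Y_j]\geqslant M$, then $|Y_i-Y_j|\leqslant e^{-2\sigma}$ and $|Z_i-Y_j|\leqslant e^{-2\sigma}$ for $j\leqslant i\leqslant J$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertions (1) and (2) follow from $Y_{j-1}=Y_j-W_{j-2}E_j$, \eqref{eq:W} and $[W_{j-2}]\geqslant-O(N_{j-1})$.

(3) By (1) at the index $j-1$, we have $d_{j-1}<1/4$ and $Y_{j-3}$ is not deep. By (1) at $j-2$, we have $d_{j-2}<1/4$. If $j\leqslant J$, this gives $d_j>5/2$. If $j=J+1$, the two inequalities read $\eta_1+\eta_2>3/4$ and $\eta_2<-1/4$, so $d_{J+1}=\eta_1>1$.

(4) If $Y_{i-1}$ is deep, then $Y_{i+1}$ and $Z_i$ differ from $Y_i$ by at most $e^{-3\sigma}$. Starting at $i=j$, we see inductively that $[Y_i]\geqslant M-1$, so that $Y_i$ is deep too.
\end{proof}

\begin{prop}\label{prop:bad}
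There is a subharmonic function $w$ on the curve $X:=V(Z_J)\cap\{|\eta|<R\}$ such that $w=0$ for $|\eta|\leqslant1/6$ and $w\leqslant J/2+C(1+|\eta|)$. Moreover, $w\geqslant J/2-C$ on a non-empty open subset of $X\cap\{|\eta|<1\}$ that is invariant under translation by $2\pi\mathbb Z^2$.
\end{prop}
\begin{proof}
Define increasing open subsets of $X$ by
\[
\Omega_i:=\{[Y_q]>\La N_q\text{ for }i\leqslant q\leqslant J\}\qquad(1\leqslant i\leqslant J).
\]
Consider a boundary point of $\Omega_i$ in $X$, with $i<J$. There $Y_i,\dots,Y_{J+1}$ are small. For $i<q\leqslant J$, Lemma \ref{lem:rules} (3) and (1) at the index $q+1$ show that $Y_q$ is deep. So the point lies in $\Omega_{i+1}$, and $[Y_i]=\La N_i$. As $Y_i$ is not deep, the same two assertions give
\begin{equation}\label{eq:bdry}
d_{i+1}<1/4,\qquad d_{i+2}\geqslant1\qquad\text{on }\partial\Omega_i.
\end{equation}
For $3\leqslant j\leqslant J$, set
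\[
w_j:=\begin{cases}d_j-1/2&\text{on }\Omega_{j-2},\\(d_j-1/2)^+&\text{on }\Omega_{j-1}\smallsetminus\Omega_{j-2},\\0&\text{elsewhere}.\end{cases}
\]
By \eqref{eq:bdry}, near each point $w_j$ agrees with one of these three expressions. Hence $w:=\sum w_j$ is subharmonic.

At a given point, the first case occurs for a final interval of indices and the second for at most one index. Three consecutive terms $d_j-1/2$ have sum $3/2$. This gives the upper bound, and it gives $w\geqslant J/2-C$ on $\Omega_1\cap\{|\eta|<1\}$. The vanishing for $|\eta|\leqslant1/6$ follows from Lemma \ref{lem:loc} (2).

It remains to find a point of $\Omega_1$ with $|\eta|<1$. On the line $\lambda_2(\zeta)=0$ we have $Y_2=1+E_1+e^{-N_2}$. This line contains a closed analytic disc that $Y_2$ maps biholomorphically onto $\{|Y_2|\leqslant e^{-\sigma}\}$. On this disc $\eta$ is close to $(2/3,1/3)$, and $Y_1=Y_2-e^{-N_2}$ is deep. By Lemma \ref{lem:rules} (4) and Rouch\'e's theorem, $Z_J$ has a zero there, and this zero lies in $\Omega_1$.
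\end{proof}

\begin{prop}\label{prop:good}
There are absolute constants $A_0,C_0$ such that $V(G)$ satisfies $\PL(A_0;\xi,t,\rho)$ for every $\xi\in\R^2$ in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $\rho\geqslant C_0$;
\item $\rho\geqslant4e^{-\La}$ and $t\leqslant R$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), choose $T$ so that $\lambda_1,\lambda_2,\lambda_3$ and $\eta_1$ do not vanish on $T\smallsetminus\{0\}$, and apply Lemmas \ref{lem:loc} (1) and \ref{lem:sector}.

For (2), let $u\in\mathscr P(V(G);\xi,t,\rho)$ and set $v:=u^\sharp$. We work on $V(G)\cap\overline{B(\xi,t)}$, where $v\leqslant R$. Recall that $v=|\eta|$ on the boundary sphere and for $|\eta|\leqslant\rho/2$.

The functions $p_j:=m_j[Z_j]/\sigma$ are harmonic, have sum $1$, and satisfy $p_j\geqslant-O(\La^{-3})$. Hence $p_j\leqslant3/2$. By the choice of $M$,
\begin{equation}\label{eq:p}
p_j\geqslant1/\La\quad\Longrightarrow\quad[Z_j]\geqslant\La^2M.
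\end{equation}
The functions
\[
x_j:=\min\{p_j,[Y_jW_{j-1}]/M\},\qquad y_j:=\min\{p_j,[Y_{j-1}]/N_j\}
\]
are continuous, superharmonic and at least $-1/\La$.

\smallskip\noindent\textbf{Step 1.}
We show that $v\leqslant2|\eta|+1$ wherever $\max_jx_j\leqslant\La^{-1/4}$.

Consider a point with $\max_jx_j\leqslant\La^{-1/8}$, and choose $j$ with $p_j\geqslant1/J$. Then $[Y_j]$ and $[W_{j-1}]$ are both $O(\La^{-1/8}M)$. By \eqref{eq:p}, the two terms of $Z_j$ have almost the same modulus. So $\eta_1=O(\La^{-1/8})$. Together with Lemma \ref{lem:loc} (2), this gives $|\eta|\leqslant2|\eta_2|$ if $|\eta|\geqslant\rho/2$.

Thus $|\eta_2|$ is harmonic on $\{\max x_j<\La^{-1/8},\ |\eta|>\rho/2\}$. On this set the maximum principle gives
\[
v\leqslant2|\eta_2|+R\La^{1/8}\sum_j(x_j+1/\La).
\]
The last term is at most $1$ where $\max x_j\leqslant\La^{-1/4}$.

\smallskip\noindent\textbf{Step 2.}
We show that $v\leqslant6(1+|\eta|)$ wherever $\max_jy_j\leqslant\La^{-1/2}$. We first claim that
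\begin{equation}\label{eq:xy}
|\eta_1|\leqslant1/\La,\quad x_j>\La^{-1/4}\quad\Longrightarrow\quad y_j>\La^{-1/4}.
\end{equation}
Indeed, one of $[Y_j]$ and $[W_{j-1}]$ exceeds $\La^{-1/4}M/2$. By \eqref{eq:p} and $|[E_{J+1}]|\leqslant M/\La$, both exceed $\La^{-1/2}M$. So $Y_j$ is small, and so is $Y_{j-1}$ by \eqref{eq:W}. By Lemma \ref{lem:loc} (1), the vector $(d_1,d_2,d_3)$ is within $O(1/\La)$ of one of
\[
(0,-1,4),\qquad(1/2,0,5/2),\qquad(4/3,5/3,0).
\]
Inspection shows that $d_j\geqslant1/4$, or $d_{j-1}\geqslant1/4$, or $d_j\leqslant-1/2$. In the second case $Y_{j-2}$ is deep, by Lemma \ref{lem:rules} (1). In the third case it is small by (2), and then deep by (3). In every case (1) gives $[Y_{j-1}]\geqslant N_j/5$, which proves \eqref{eq:xy}.

By \eqref{eq:xy} and Step 1, $v\leqslant2|\eta|+1$ where $\max y_j\leqslant\La^{-1/4}$ and $|\eta_1|\leqslant1/\La$. Where $|\eta_1|\geqslant1/\La$, Lemma \ref{lem:loc} (1) gives $|\eta_2|\leqslant2+|\eta_1|$. The maximum principle on $\{\max y_j<\La^{-1/4},\ |\eta_1|>1/\La\}$ therefore yields
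\[
v\leqslant5(1+|\eta_1|)+R\La^{1/4}\sum_j(y_j+1/\La).
\]
The last term is at most $1$ where $\max y_j\leqslant\La^{-1/2}$.

\smallskip\noindent\textbf{Step 3.}
We show that $v\leqslant C(1+|\eta|)$ everywhere. If $Y_{j-1}$ is deep and $[Y_j]\geqslant M$, then Lemma \ref{lem:rules} (4) and $[Z_j]\leqslant3\sigma/2$ give $[Z_i]\leqslant[Z_j]+1$ for $i>j$. Hence
\begin{equation}\label{eq:share}
p_i\leqslant2/\La\qquad(i>j).
\end{equation}
Set $S_j:=\{y_j\geqslant\La^{-1/2}\}$. On $S_j$ the function $Y_{j-1}$ is deep, and $[Y_j]\geqslant\La M$ by \eqref{eq:p} and \eqref{eq:W}. So \eqref{eq:share} holds there, and the sets $S_j$ are pairwise disjoint.

Moreover $Y_{j-2}$ is not deep on $S_j$. Otherwise \eqref{eq:rec} would give $[Y_{j-1}]\geqslant M$, and \eqref{eq:share} at the index $j-1$ would give $p_j\leqslant2/\La$. By Lemma \ref{lem:rules} (2) or (3), it follows that $d_j\geqslant\La^{-1/2}-1/\La>1/\La$ on $S_j$.

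Since $Y_j$ is small, one of the other two functions among $d_1,d_2,d_3$ has modulus less than $1/\La$, by Lemma \ref{lem:loc} (1). Therefore $|\eta|\leqslant C(1+d_j)$ on $S_j$. By disjointness, Step 2 applies where $y_j=\La^{-1/2}$. The maximum principle now gives $v\leqslant C(1+d_j)$ on $S_j$.

\smallskip\noindent\textbf{Step 4.}
By Step 3, $v\leqslant C|\eta|$ for $|\eta|\geqslant1/6$. For $\rho/2\leqslant|\eta|\leqslant1/6$ we have $|\eta|\leqslant2|\eta_2|$ by Lemma \ref{lem:loc} (2), and the maximum principle gives $v\leqslant2C|\eta_2|$. Since $u\leqslant2v$ where $\Re\zeta=\xi$, the proposition follows.
\end{proof}

\section{Failure of the Criterion for General Kernels}\label{sec:counter}
\begin{thm}\label{thm:counter}
For every $n\geqslant2$ there is a non-zero $\mu\in C_0^\infty(\R^n)$ such that $V(\widehat\mu)$ satisfies \textup{(PL)} but $\mu*$ is not surjective on $\A(\R^n)$.
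\end{thm}
\begin{proof}
\textbf{Step 1.}
We first construct a distribution on $\R^2$. Let $J_\nu$, $\nu\geqslant1$, take each of the values $7,10,13,\dots$ infinitely often, and set $R_\nu:=\nu+J_\nu+10$. We apply Section \ref{sec:curves} with a large $\La_\nu$ and attach the index $\nu$ to the resulting objects.

Set $s_\nu:=\sigma_\nu/\La_\nu^2$. The frequencies of the trigonometric polynomial $G_\nu$ are $O(\La_\nu^{J_\nu-1}M_\nu)=O(s_\nu/\La_\nu)$. We take $\La_\nu\geqslant\nu$ so large that they have length at most $2^{-\nu}s_\nu$, and that $4s_\nu e^{-\La_\nu}\leqslant1$.

Let $\xi_\nu$ maximize $|G_\nu|$ on $\R^2$. Then $|G_\nu(\xi_\nu)|\geqslant G_\nu(0)\geqslant1$. Set
\[
F_\nu(\zeta):=\frac{G_\nu(\xi_\nu+\zeta/s_\nu)}{G_\nu(\xi_\nu)},\qquad F:=\prod_{\nu\geqslant1}F_\nu.
\]
We have $F_\nu(0)=1$ and $|F_\nu|\leqslant e^{2^{-\nu}|\eta|}$. By Bernstein's inequality, $F_\nu-1=O(2^{-\nu})$ on compact sets. So the product converges, $F(0)=1$ and $|F|\leqslant e^{|\eta|}$. By the Paley--Wiener--Schwartz theorem, $F=\widehat{\mu_0}$ for a distribution $\mu_0$ supported in $K_1$.

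\smallskip\noindent\textbf{Step 2.}
Fix $\varepsilon\in(0,1)$. If $R_\nu\geqslant C_0/\varepsilon$, then $V(F_\nu)$ satisfies $\PL(A_0;\xi,t,\varepsilon t)$ for all $\xi$ and all $t\geqslant1/\varepsilon$. Indeed, after rescaling, Proposition \ref{prop:good} (2) applies if $t\leqslant R_\nu s_\nu$, and (1) applies otherwise. For the finitely many remaining $\nu$, (1) applies once $t$ is large. Hence
\begin{equation}\label{eq:unif}
V(F)\text{ satisfies }\PL(A_0;\xi,t,\varepsilon t)\text{ for all }\xi\in\R^2\text{ and }t\geqslant t_\varepsilon.
\end{equation}

\smallskip\noindent\textbf{Step 3.}
Suppose that $\mu_0*$ is surjective, and let $A$ be the constant of Theorem \ref{thm:nec}, with $a=1$. Fix $J$, and take $D,t_0$ for $\varepsilon:=1/(6(J+10))$. Choose a large $\nu$ with $J_\nu=J$, and set
\[
H:=F+\frac{e^{-\sigma_\nu}}{G_\nu(\xi_\nu)}\prod_{\kappa\ne\nu}F_\kappa.
\]
Then $|H-F|\leqslant e^{|\eta|-\La_\nu^2s_\nu}$. So every $t\in[Js_\nu,(J+10)s_\nu]$ satisfies $t\geqslant t_0$ and \eqref{eq:close}.

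The function $H$ is divisible by $Z_J(\xi_\nu+\zeta/s_\nu)$. On the zero set of this factor, put
\[
u(\zeta):=c\,s_\nu\,w(\xi_\nu+\zeta/s_\nu),
\]
with $w$ from Proposition \ref{prop:bad}. Put $u:=0$ on the other components of $V(H)$. For a small absolute constant $c>0$, we have $u\in\mathscr P(V(H);\xi,t,\varepsilon t)$ for all real $\xi$ and all $t$ as above.

By periodicity, there is a regular point $\zeta_0$ of $V(H)$ with
\[
Js_\nu<|\Re\zeta_0|<(J+10)s_\nu,\qquad|\Im\zeta_0|<s_\nu,\qquad u(\zeta_0)\geqslant c(J/2-C)s_\nu.
\]
Theorem \ref{thm:nec} gives $c(J/2-C)\leqslant A$. This is false for large $J$, so $\mu_0*$ is not surjective.

\smallskip\noindent\textbf{Step 4.}
Let $n\geqslant2$ and write $\zeta=(\zeta',\zeta'')\in\C^2\times\C^{n-2}$. Define
\[
\widehat\mu(\zeta):=F(\zeta')\prod_{j=1}^n\prod_{\nu\geqslant1}\frac{\sin(2^{-\nu}\zeta_j)}{2^{-\nu}\zeta_j}.
\]
Then $\mu\in C_0^\infty(\R^n)$. If $\mu*$ were surjective, so would be $(\mu_0\otimes\delta_0)*$. Restriction to $x''=0$ would then contradict Step 3.

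Up to permutations of the coordinates, $V(\widehat\mu)$ is a locally finite union of cylinders $V'\times\C^{n-2}$, where $V'$ is $V(F)$ or a line $\{\zeta_1=b\}$ with $b$ real. All these $V'$ satisfy \eqref{eq:unif} uniformly; for the lines we use Lemma \ref{lem:sector} and take $A_0\geqslant4$.

Let $u\in\mathscr P(V'\times\C^{n-2};\xi,t,\varepsilon t)$ with $t$ large, and let $\Re\zeta=\xi$. If $|\eta|\geqslant t/4$, then $u(\zeta)\leqslant4|\eta|$. Otherwise, \eqref{eq:unif} with radius $t/2$ gives $u(\zeta',x'')\leqslant2A_0|\eta'|$ for real $x''$ with $|x''-\xi''|<t/2$. If $\eta''\ne0$, we apply the two-constants theorem to
\[
\tau\mapsto u(\zeta',\xi''+\tau\eta''/|\eta''|)\qquad(|\tau|<t/2,\ \Im\tau>0)
\]
and obtain $u(\zeta)\leqslant2A_0|\eta'|+C|\eta''|$. Hence $V(\widehat\mu)$ satisfies (PL).
\end{proof}

\appendix
\section{Minimum Modulus and Decomposition of Solutions}\label{app}
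We prove the two lemmas used in Section \ref{sec:nec}. The second is a form of the necessary condition for the vanishing of a derived projective limit; see \cite[Chapter 3]{W}.

\begin{lem}\label{lem:min}
There is $b>0$ with the following property. Let $\varepsilon\in(0,1)$, let $t:=|\Re\zeta_0|$ be large in terms of $\varepsilon$, and let $r:=|\Im\zeta_0|\in[\varepsilon t,t]$. Then each line in a non-empty open set of complex lines through $\zeta_0$ contains a circle about $\zeta_0$, of radius at most $2r$, on which $|F|\geqslant e^{-br}$.
\end{lem}
\begin{proof}
Choose $\xi_*\in\R^n$ and $y>0$ such that $|F(\xi_*+iy\omega)|$ is bounded away from $0$ for real unit vectors $\omega$. The Poisson inequality at $iy$ in the upper half-plane bounds
\[
\int_\R\frac{\log^-|F(\xi_*+s\omega)|}{1+s^2}\,ds
\]
uniformly in $\omega$. Integrating over $\omega$, we see that $(1+|\xi|)^{-n-1}\log^-|F(\xi)|$ is integrable on $\R^n$. So for large $t$, the real ball of radius $\varepsilon t$ about $\Re\zeta_0$ contains a point where $|F|>e^{-\varepsilon t}$.

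Hence the open set of points $\zeta'\in B(\zeta_0,2r)\smallsetminus\{\zeta_0\}$ with $|F(\zeta')|>e^{-r}$ is non-empty. On $B(\zeta',24r)$ we have $\log|F|\leqslant(27a+1)r$ for large $t$.

We use the minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}: if $f$ is holomorphic on $|s|\leqslant2eR$ and $f(0)=1$, then $\log|f|\geqslant-C\log\max|f|$ on $|s|\leqslant R$, outside discs whose radii have sum at most $R/16$. Here $C$ is absolute. Apply this to $F/F(\zeta')$ on the line through $\zeta'$ and $\zeta_0$, with center $\zeta'$ and $R=4r$. Some circle about $\zeta_0$ with radius in $[r,2r]$ avoids the discs.
\end{proof}

\begin{lem}\label{lem:dec}
Assume that $\mu*$ is surjective on $\A(\R^n)$. There are $\delta>0$ and an integer $k>a+1$ such that, for every integer $l>k$ and every $\varepsilon>0$, there are $\varepsilon',C>0$ with the following property. Every entire solution of $\mu*h=0$ can be written near $K_{a+1}$ as $h=h_1+h_2$, where $h_1\in\mathscr O(U_{a+1,\delta})$, $h_2\in\mathscr O(U_{l,\varepsilon'})$, $\mu*h_2=0$ on $U_{l-a,\varepsilon'}$, and
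\[
\sup|h_1|+\sup|h_2|\leqslant C\sup_{U_{k,\varepsilon}}|h|.
\]
\end{lem}
\begin{proof}
For $j>a$, let $\mathscr N_j$ be the space of analytic germs $h$ on $K_j$ with $\mu*h=0$ near $K_{j-a}$. We first show that
\[
\Psi\colon\prod_{j>a}\mathscr N_j\to\prod_{j>a}\mathscr N_j,\qquad(v_j)\mapsto(v_j-v_{j+1})
\]
is surjective. Let $(f_j)$ be given. Since $H^1(\R^n;\A)=0$ by \cite{Ma}, there are analytic functions $g_j$ on the interior of $K_j$ with $g_j-g_{j+1}=f_j$. This equation extends $g_j$ to a neighborhood of $K_j$. The functions $\mu*g_j$ glue to an element of $\A(\R^n)$, which equals $\mu*v$ for some $v\in\A(\R^n)$. Then $v_j:=g_j-v$ is a preimage.

Give each $\mathscr N_j$ the discrete topology, so that the product is a complete metrizable group. It is the union of the subgroups $\mathscr B_m$ of sequences for which $v_{a+1}$ extends to a bounded holomorphic function on $U_{a+1,1/m}$. By Baire's theorem, the closure of some $\Psi(\mathscr B_m)$ is an open subgroup. So, for some $k>a+1$, it contains all sequences that vanish for $j<k$. Set $\delta:=1/m$.

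Given $h\in\mathscr N_k$ and $l>k$, we can thus find $(v_j)\in\mathscr B_m$ such that $v_j-v_{j+1}$ equals $h$ for $j=k$ and vanishes for all other $j<l$. Then $h=v_{a+1}-v_l$.

To obtain the bounds, let $\mathscr H_{k,\varepsilon}$ be the Banach space of bounded holomorphic solutions on $U_{k,\varepsilon}$. For each $i$, the triples
\[
(h,h_1,h_2)\in\mathscr H_{k,\varepsilon}\times H^\infty(U_{a+1,\delta})\times\mathscr H_{l,1/i}
\]
with $h=h_1+h_2$ near $K_{a+1}$ form a Banach space. The images of these spaces under the first projection cover $\mathscr H_{k,\varepsilon}$. One image is therefore of the second category, and the open mapping theorem gives the assertion with $\varepsilon'=1/i$.
\end{proof}

\end{document}
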